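\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\avg}[1]{\langle#1\rangle}

\title[A short proof of the expansion of the fundamental solution]
{A short proof of the expansion of the fundamental solution of an analytic
elliptic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franceschini and Glaudo proved that a second order elliptic operator with
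analytic coefficients has a local fundamental solution which, up to a linear
change of variables and a logarithmic term, is a convergent series
$\sum_\ell p_\ell(x)\abs{x}^{2-n-2\ell}$, where $p_\ell$ is a homogeneous
polynomial of degree $3\ell$. We give a short and self-contained proof of this
theorem, and of their sharp description of the denominators.

We write the $\ell$-th term as a constant coefficient operator of order $3\ell$
applied to a single power of $\abs{x}$. Convergence then follows from the product
rule, and an average over a complex exponent treats even and odd dimensions
together.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and let
\begin{equation}\label{eq:L}
L=\sum_{i,j=1}^n A_{ij}\partial_{ij}+\sum_{i=1}^n b_i\partial_i+c
\end{equation}
have real analytic coefficients in $B_1\subseteq\R^n$, with $A(x)$ symmetric and
positive definite. We are interested in the singularity of a \emph{fundamental
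solution}, that is, of an integrable function $u$ which solves $Lu=\delta$ near
the origin in the sense of distributions.

Hadamard \cite{Hadamard} constructed such a function in the form
\begin{equation}\label{eq:hadamard}
U\,\Gamma^{1-n/2}+V\log\Gamma+W,
\end{equation}
where $U,V,W$ are analytic and $\Gamma$ is the squared distance from the origin
in the metric $A^{-1}$; see also Kodaira \cite{Kodaira} for the Riemannian
setting. John \cite{John} expanded the fundamental solution, in the given
coordinates, into a logarithmic term and a convergent series of homogeneous
functions which are analytic on the unit sphere. Franceschini and Glaudo
identified these homogeneous functions in the following theorem, the main result
of \cite{FG}.

\begin{theorem}[\cite{FG}]\label{thm:main}
Let $L$ be as in \eqref{eq:L} and let $Q$ be the positive symmetric square root
of $A(0)$. There exist $r_0>0$, an analytic function $v$ on
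$D=Q^{-1}(B_{r_0})$ which vanishes identically if $n$ is odd, and real
homogeneous polynomials $p_\ell$ of degree $3\ell$, such that
\begin{equation}\label{eq:expansion}
u(Qx)=v(x)\log\abs{x}+\frac1{\abs{x}^{n-2}}\sum_{\ell\ge0}u_\ell(x),
\qquad u_\ell(x)=\frac{p_\ell(x)}{\abs{x}^{2\ell}},
\end{equation}
defines a function $u\in L^1(B_{r_0})$ with $Lu=\delta$ in $B_{r_0}$.

The series converges absolutely in the $C^\infty$ topology: for every $k\ge0$,
its terms with $\ell>k+n-2$ are of class $C^k$ across the origin, and
\begin{equation}\label{eq:convergence}
\sum_{\ell>k+n-2}\big\lVert\abs{x}^{2-n}u_\ell\big\rVert_{C^k(D)}<\infty .
\end{equation}
\end{theorem}

The purpose of this note is to give a simpler proof. The proof in \cite{FG}
decomposes every term into spherical harmonics and obtains convergence from a
cancellation along weighted paths in $\Z^2$\footnote{Here and below $\Z$ denotes
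the integers.}. One can also reach Theorem~\ref{thm:main} by expanding
$\Gamma^{1-n/2}$ and $\log\Gamma$ in \eqref{eq:hadamard}, since
$\Gamma=\abs{x}^2+O(\abs{x}^3)$ when $A(0)=I$. That route rests on Hadamard's
theorem, whose proof requires analytic normal coordinates, transport equations, a
majorant argument and a separate treatment of even dimensions. For smooth
coefficients, Cao and Wan \cite{CaoWan} obtain related expansions of finite
order, where no question of convergence arises.

Our proof uses none of these tools, and no existence or regularity theorem for
partial differential equations. Apart from calculus, it needs only Cauchy's
integral formula and the fundamental solution of the Laplacian. It also yields
the second theorem of \cite{FG}, which determines how many factors $\abs{x}^2$
cancel in $u_\ell$.

\begin{theorem}[\cite{FG}]\label{thm:denominators}
Suppose that $A(0)=I$, and let $\alpha_d$ be the $d$-homogeneous part of
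$\alpha(x)=\sum_{i,j}(\delta_{ij}-A_{ij}(x))x_ix_j$. Let $\lambda\ge3$ be the
least $d$ for which $\abs{x}^2$ does not divide $\alpha_d$, with
$\lambda=\infty$ if there is none. Put
$m(\ell)=\lfloor\ell/(\lambda-2)\rfloor$, which is $0$ if $\lambda=\infty$.
Then the solution constructed below satisfies
\[
u_\ell=\frac{\tilde p_\ell}{\abs{x}^{2m(\ell)}}
\]
for some homogeneous polynomials $\tilde p_\ell$. If $\lambda<\infty$ and $\ell$
is a positive multiple of $\lambda-2$, then $\abs{x}^2$ does not divide
$\tilde p_\ell$.
\end{theorem}

\begin{remark}
The exponent is written $\lfloor2\ell/(\lambda-2)\rfloor$ in \cite{FG}. We have
rounded it down to an even integer, as is necessary if $\tilde p_\ell$ is to be a
nonzero polynomial. As for $\ell=0$, the constant $p_0$ is nonzero when $n\ge3$
and is zero when $n=2$.
\end{remark}

\begin{remark}
The construction is explicit and involves no choices. When $A(0)=I$, the
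coefficients of $p_\ell$ and the Taylor coefficients of $v$ are universal
polynomials in finitely many Taylor coefficients of $A,b,c$; see
\eqref{eq:recursion}, \eqref{eq:w} and \eqref{eq:pv}. In odd dimension there is
only one fundamental solution of the form \eqref{eq:expansion}
\cite[Section~1.2]{FG}. In even dimension ours may differ from that of \cite{FG}
by an analytic solution of $Lh=0$.
\end{remark}

\subsection{Outline of the proof}
Let $A(0)=I$ and, for the moment, let $n$ be odd. As in \cite{FG}, we regard $L$
as a perturbation of $\Delta$ and solve for one homogeneity at a time. The
obstacle met there is that $\partial_{ij}\Delta^{-1}$ is unbounded in the norms
of the harmonic decomposition. We avoid it by writing the $\ell$-th term as
\[
P_\ell(\partial)E_{2\ell+1},
\]
where $E_j$ is the multiple of $\abs{x}^{2j-n}$ with $\Delta^jE_j=\delta$ and
$P_\ell$ is a homogeneous polynomial of degree $3\ell$. We measure this term by
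the coefficients of $P_\ell$.

In this representation, differentiating and inverting $\Delta$ cost nothing: the
first multiplies the polynomial by a variable, and the second replaces $E_j$ by
$E_{j+1}$. Multiplying by $x_i$ costs a factor of order $\ell$. Hence, up to
factors $C^\ell$, the polynomial $P_\ell$ has size at most $\ell^\ell$, carrying
out the $3\ell$ derivatives costs $\ell^{3\ell}$, and the constant in
$E_{2\ell+1}$ is $\ell^{-4\ell}$. Convergence comes down to
\[
\ell^{\ell}\cdot\ell^{3\ell}\cdot\ell^{-4\ell}=1 .
\]
In even dimension the constant in $E_j$ can be infinite. So, in every dimension,
we shift the exponents by a complex number $s$ and average over the circle
$\abs{s}=\frac12$. The logarithmic term appears as a residue.

\subsection{On the origin of the ingredients}
The ingredients are classical. Up to normalization the $E_j$ are the kernels of
M.~Riesz \cite{Riesz}, and the identities \eqref{eq:riesz} are the standard ones.
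Formula \eqref{eq:recursion} is a form of the usual recursion for the symbol of a
parametrix, whose terms are well known to be rational functions. Their factorial
growth, balanced by the passage from symbols to kernels, is the mechanism behind
the analytic pseudodifferential calculus of Boutet de Monvel and Kr\'ee
\cite{BK}. Perturbing an exponent in order to produce logarithms goes back to
Frobenius \cite{Frobenius}; for finite parts of powers of $\abs{x}$ see
\cite{GS}. Our contribution is to combine these ideas so that a single elementary
inequality, Lemma~\ref{lem:derivative}, controls the whole construction. No
result from the works just cited is used in the proofs.

\section{Rational symbols and Riesz kernels}\label{sec:symbols}

Let $\N=\{0,1,2,\dots\}$. We write $\cP_d$ for the space of homogeneous
polynomials of degree $d$ in $n$ variables with complex coefficients, and
$\norm{p}$ for the sum of the absolute values of the coefficients of $p$. For
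$p\in\cP_d$ and any polynomial $q$,
\[
\norm{pq}\le\norm{p}\norm{q},\qquad \norm{\partial_ip}\le d\norm{p},\qquad
\abs{p(x)}\le\norm{p}\abs{x}^d,\qquad \big\lVert\abs{x}^2\big\rVert=n .
\]
The symbol $\equiv$ denotes congruence of polynomials modulo $\abs{x}^2$. In this
section and the next, identities between functions hold pointwise on
$\R^n\setminus\{0\}$.

\begin{lemma}\label{lem:derivative}
Let $p\in\cP_d$, $t\in\C$ and $\gamma\in\N^n$, and put $k=\abs\gamma$. Then
\[
\partial^\gamma\big(p\abs{x}^t\big)=q\abs{x}^{t-2k},\qquad q\in\cP_{d+k},\qquad
\norm{q}\le\big(2n(\abs{t}+d+k)\big)^k\norm{p}.
\]
The coefficients of $q$ are real polynomials in $t$ and in the coefficients of
$p$, and
\begin{equation}\label{eq:congruence}
q\equiv t(t-2)\cdots(t-2k+2)\,x^\gamma p .
\end{equation}
\end{lemma}

\begin{proof}
We have
$\partial_i(p\abs{x}^t)=(t\,x_ip+\abs{x}^2\partial_ip)\abs{x}^{t-2}$. The
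polynomial in brackets belongs to $\cP_{d+1}$, is congruent to $t\,x_ip$, and has
norm at most $(\abs{t}+nd)\norm{p}$. Apply this $k$ times. Each step multiplies
the norm by at most $\abs{t}+2k+n(d+k)\le2n(\abs{t}+d+k)$.
\end{proof}

Let $\omega$ be the area of the unit sphere. For $0<\abs{s}\le\frac12$ and
$j\in\N$, define
\begin{equation}\label{eq:E}
E_j(x)=\kappa_j(s)\abs{x}^{s+2j-n},\qquad
\kappa_j(s)=\frac{s}{\omega}\prod_{i=1}^j\frac1{(s+2i-2)(s+2i-n)} .
\end{equation}
From $\Delta\abs{x}^t=t(t+n-2)\abs{x}^{t-2}$ and
$\partial_i\abs{x}^t=t\,x_i\abs{x}^{t-2}$ we get
\begin{equation}\label{eq:riesz}
\Delta E_{j+1}=E_j,\qquad x_iE_j=(s+2j)\,\partial_iE_{j+1}.
\end{equation}

\begin{lemma}\label{lem:kappa}
In the disc $\abs{s}\le\frac12$, the only possible pole of $\kappa_j$ is a simple
pole at $0$, and it occurs only if $2j-n$ is even and nonnegative. Moreover there
is $C=C(n)$ such that
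\[
\abs{\kappa_{2\ell+1}(s)}\le C^\ell\ell^{-4\ell}
\qquad\text{for }\abs{s}=\tfrac12\text{ and }\ell\ge1 .
\]
\end{lemma}

\begin{proof}
In \eqref{eq:E} the factor $s+2i-2$ with $i=1$ cancels the numerator. The only
other factor that can vanish in the disc is $s+2i-n$ with $2i=n$. This proves the
first claim.

If $\abs{s}=\frac12$, then $\abs{s+m}\ge(1+\abs{m})/4$ for every integer $m$.
Since $1+\abs{2i-2}\ge i$ and $1+\abs{2i-n}\ge2i/n$, we obtain
$\abs{\kappa_j(s)}\le\omega^{-1}(8n)^j/(j!)^2$. It remains to note that
$(2\ell+1)!\ge(2\ell/e)^{2\ell}$.
\end{proof}

For fixed $s$, let $\cS$ be the vector space of the functions
$P(\xi)\abs{\xi}^{-s-2j}$, where $P$ is a polynomial and $j\in\N$. It is stable
under differentiation and under multiplication by $\xi_i$ and by
$\abs{\xi}^{-2}$. The next lemma provides an algebraic substitute for the inverse
Fourier transform on $\cS$.

\begin{lemma}\label{lem:transform}
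For $0<\abs{s}\le\frac12$, the rule
$\cF\big(P\abs{\xi}^{-s-2j}\big)=P(\partial)E_j$ defines a linear map on $\cS$,
and
\[
\cF(\xi_i\sigma)=\partial_i\cF\sigma,\qquad \cF(-\partial_i\sigma)=x_i\cF\sigma
\qquad\text{for all }\sigma\in\cS .
\]
\end{lemma}

\begin{proof}
Two representations of the same $\sigma$ are related by repeatedly replacing
$(P,j)$ with $(\abs{\xi}^2P,j+1)$. Since $\Delta E_{j+1}=E_j$, this does not
change $P(\partial)E_j$. So $\cF$ is well defined and linear, and the first
identity is clear. For the second, let $\sigma=P\abs{\xi}^{-s-2j}$. By
\eqref{eq:riesz} and the Leibniz rule,
\begin{align*}
\cF(-\partial_i\sigma)
&=(s+2j)P(\partial)\partial_iE_{j+1}-(\partial_iP)(\partial)E_j\\
&=P(\partial)(x_iE_j)-(\partial_iP)(\partial)E_j=x_iP(\partial)E_j. \qedhere
\end{align*}
\end{proof}

\section{Bounds for the terms of the expansion}\label{sec:bounds}

Assume that $A(0)=I$. Expand the coefficients of $L$ in Taylor series and group
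the terms by homogeneity:
\begin{equation}\label{eq:Lk}
\Delta-L=\sum_{k\ge1}L_k,\qquad
L_k=\sum_{\substack{\abs\beta\le2\\ \abs\gamma=k-2+\abs\beta}}
a_{\beta\gamma}\,x^\gamma\partial^\beta .
\end{equation}
Note that $\abs\gamma\le k$ in $L_k$. By analyticity there is $M\ge1$ such that,
for every $k$, the sum of the numbers $\abs{a_{\beta\gamma}}$ occurring in $L_k$
is at most $M^k$. From now on $C$ denotes a constant which depends only on $n$
and $M$ and may change from line to line.

With the same range of summation as in \eqref{eq:Lk}, put
$\widehat L_k\sigma=\sum a_{\beta\gamma}(-\partial)^\gamma(\xi^\beta\sigma)$. For
$\abs{s}\le\frac12$, define elements of $\cS$ by
\begin{equation}\label{eq:recursion}
\sigma_0=\abs{\xi}^{-s-2},\qquad
\sigma_\ell=\abs{\xi}^{-2}\sum_{k=1}^\ell\widehat L_k\sigma_{\ell-k}
\quad(\ell\ge1).
\end{equation}

\begin{proposition}\label{prop:symbols}
We have $\sigma_\ell=P_\ell\abs{\xi}^{-s-2(2\ell+1)}$, where
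$P_\ell\in\cP_{3\ell}$ has coefficients that are real polynomials in $s$.
Moreover $\norm{P_\ell}\le(C\ell)^\ell$ for $\ell\ge1$ and $\abs{s}\le\frac12$.
\end{proposition}

\begin{proof}
We argue by induction, starting from $P_0=1$. Consider one term of
$\widehat L_k$ and put $m=\ell-k$. By Lemma~\ref{lem:derivative},
\[
\abs{\xi}^{-2}(-\partial)^\gamma\big(\xi^\beta P_m\abs{\xi}^{-s-2-4m}\big)
=\big(q\,\abs{\xi}^{2(2k-1-\abs\gamma)}\big)\,\abs{\xi}^{-s-2-4\ell},
\qquad q\in\cP_{3m+\abs\beta+\abs\gamma}.
\]
Since $\abs\gamma\le k\le2k-1$, the expression in brackets on the right is a
polynomial. Its degree is $3m+4k-2+\abs\beta-\abs\gamma=3\ell$. This proves the
first assertion.

In this application of Lemma~\ref{lem:derivative}, the quantity
$\abs{t}+d+\abs\gamma$ is at most $(4m+3)+(3m+2)+k\le7\ell$. So the polynomial in
brackets has norm at most $(14n\ell)^kn^{2k}\norm{P_m}$. Summing over all terms,
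with $K=14n^3M$, we get
\[
\norm{P_\ell}\le\sum_{k=1}^\ell(K\ell)^k\norm{P_{\ell-k}} .
\]
If $\norm{P_m}\le(2Km)^m$ for $1\le m<\ell$, then the right-hand side is at most
$(2K\ell)^\ell\sum_{k\ge1}2^{-k}=(2K\ell)^\ell$.
\end{proof}

For $0<\abs{s}\le\frac12$ let $w_\ell=\cF\sigma_\ell$. Lemma~\ref{lem:transform}
turns \eqref{eq:recursion} into
\begin{equation}\label{eq:weq}
\Delta w_0=E_0=\frac s\omega\abs{x}^{s-n},\qquad
\Delta w_\ell=\sum_{k=1}^\ell L_kw_{\ell-k}\quad(\ell\ge1).
\end{equation}
By Proposition~\ref{prop:symbols} and Lemma~\ref{lem:derivative},
\begin{equation}\label{eq:w}
w_\ell=\kappa_{2\ell+1}(s)\,P_\ell(\partial)\abs{x}^{s+4\ell+2-n}
=q_\ell\,\abs{x}^{s+2-n-2\ell},\qquad q_\ell\in\cP_{3\ell},
\end{equation}
and the coefficients of $q_\ell$ are real polynomials in $s$ multiplied by
$\kappa_{2\ell+1}(s)$.

We now remove the parameter. Let $\avg{f}$ be the mean value of $f(s)$ on the
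circle $\abs{s}=\frac12$. If $f$ is holomorphic near the disc $\abs{s}\le\frac12$
except for a pole at $0$, then by Cauchy's formula $\avg f$ is the constant term
of its Laurent series at $0$, and $\avg{sf}$ is its residue. Set
\begin{equation}\label{eq:pv}
p_\ell=\avg{q_\ell},\qquad
v_\ell=\avg{s\,\kappa_{2\ell+1}}\;P_\ell\big|_{s=0}(\partial)\,
\abs{x}^{4\ell+2-n}.
\end{equation}

\begin{proposition}\label{prop:terms}
The functions $U_\ell=\avg{w_\ell}$ are given by
\begin{equation}\label{eq:U}
U_\ell=p_\ell\,\abs{x}^{2-n-2\ell}+v_\ell\log\abs{x}.
\end{equation}
Here $p_\ell\in\cP_{3\ell}$ is real. The function $v_\ell$ is zero if $n$ is odd
or $\ell<n-2$, and is a real element of $\cP_{\ell+2-n}$ otherwise. For
$\ell\ge1$,
\[
\norm{p_\ell}+\norm{v_\ell}\le C^\ell .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:w} and Lemma~\ref{lem:kappa}, $w_\ell$ has at most a simple pole at
$s=0$, with residue $v_\ell$. Hence, as $s\to0$,
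\[
w_\ell=q_\ell\abs{x}^{2-n-2\ell}\cdot\abs{x}^s
=\Big(\frac{v_\ell}s+p_\ell\abs{x}^{2-n-2\ell}+O(s)\Big)
\big(1+s\log\abs{x}+O(s^2)\big),
\]
and taking the constant term gives \eqref{eq:U}. Both $p_\ell$ and $v_\ell$ are
real, because $\kappa_{2\ell+1}$ has real Laurent coefficients.

For $\abs{s}=\frac12$ and $\ell\ge1$, we apply to \eqref{eq:w}
Lemma~\ref{lem:kappa}, Proposition~\ref{prop:symbols}, and
Lemma~\ref{lem:derivative} with $d=0$ and $k=3\ell$. This gives
\[
\norm{q_\ell}\le C^\ell\ell^{-4\ell}\cdot(C\ell)^\ell\cdot(C\ell)^{3\ell}
\le C^\ell ,
\]
and the same bound holds for the mean value $p_\ell$.

By Lemma~\ref{lem:kappa}, $v_\ell=0$ unless $4\ell+2-n$ is even and nonnegative.
In that case $\abs{x}^{4\ell+2-n}$ is a polynomial of degree at most $4\ell$ and
of norm at most $n^{2\ell}$. So $v_\ell$ is a homogeneous polynomial of degree
$\ell+2-n$, which vanishes if this number is negative. For $\ell\ge1$,
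\[
\norm{v_\ell}\le C^\ell\ell^{-4\ell}\cdot(C\ell)^\ell\cdot(4\ell)^{3\ell}
n^{2\ell}\le C^\ell. \qedhere
\]
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tilde L$ be the operator with coefficients $Q^{-1}A(Qx)Q^{-1}$,
$Q^{-1}b(Qx)$ and $c(Qx)$, so that $\tilde L(f\circ Q)=(Lf)\circ Q$. If
$\tilde L\tilde u=\delta$ in $B_r$, then $u(Qx)=\tilde u(x)/\det Q$ solves
$Lu=\delta$ in every ball $B_{r_0}\subseteq Q(B_r)$. We may therefore assume that
$A(0)=I$.

\smallskip
\emph{Convergence.} Let $C$ be the constant of Proposition~\ref{prop:terms}.
Choose $r<1/C$ so small that the Taylor series of the coefficients of $L$
converge absolutely to them in $B_r$. Since $\norm{v_\ell}\le C^\ell$, the power
series $v=\sum_\ell v_\ell$ is analytic in a neighborhood of $\overline{B_r}$. It
vanishes if $n$ is odd. For $\ell\ge1$ and $\abs\gamma=k$,
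Lemma~\ref{lem:derivative} gives
\begin{equation}\label{eq:termbound}
\big\lvert\partial^\gamma\big(p_\ell\abs{x}^{2-n-2\ell}\big)\big\rvert
\le\big(2n(n+5\ell+k)\big)^k\,C^\ell\,\abs{x}^{\ell+2-n-k}.
\end{equation}
Thus $p_\ell\abs{x}^{2-n-2\ell}$, extended by zero at the origin, is of class
$C^k$ when $\ell>k+n-2$. Since $Cr<1$, \eqref{eq:convergence} holds with $D=B_r$.
It follows that
\[
u=\sum_{\ell\ge0}U_\ell
=v\log\abs{x}+\sum_{\ell\ge0}p_\ell\abs{x}^{2-n-2\ell}
\]
has the form \eqref{eq:expansion}, and that $\sum_\ell U_\ell$ converges
absolutely with all its derivatives, locally uniformly in $B_r\setminus\{0\}$.

\smallskip
\emph{The equation away from the origin.} Average \eqref{eq:weq} over
$\abs{s}=\frac12$. Since $E_0$ is entire in $s$ and vanishes at $s=0$, we get
$\Delta U_0=0$ and $\Delta U_\ell=\sum_{k=1}^\ell L_kU_{\ell-k}$. Multiplying
absolutely convergent series, we find that in $B_r\setminus\{0\}$
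\[
\Delta u=\sum_{\ell\ge1}\sum_{k=1}^\ell L_kU_{\ell-k}=(\Delta-L)u,
\qquad\text{that is,}\qquad Lu=0 .
\]

\smallskip
\emph{The equation at the origin.} The first term is
\[
U_0=\Big\langle\frac{\abs{x}^{s+2-n}}{\omega(s+2-n)}\Big\rangle=
\begin{cases}
\dfrac{\abs{x}^{2-n}}{(2-n)\omega}&\text{if }n\ge3,\\[2ex]
\dfrac{\log\abs{x}}{2\pi}&\text{if }n=2,
\end{cases}
\]
so $\Delta U_0=\delta$ in the sense of distributions. By
Proposition~\ref{prop:terms},
$u-U_0=O\big(\abs{x}^{3-n}\abs{\log\abs{x}}\big)$ as $x\to0$. In particular
$u\in L^1(B_r)$ and, as $\varepsilon\to0$,
\[
\int_{B_\varepsilon}\abs{U_0}=O(\varepsilon^2\abs{\log\varepsilon}),\qquad
\int_{B_\varepsilon}\abs{u-U_0}=O(\varepsilon^3\abs{\log\varepsilon}).
\]
Let $\varphi\in C_c^\infty(B_r)$ and put
$\varphi_\varepsilon(x)=\varphi(x)\chi(x/\varepsilon)$, where
$\chi\in C_c^\infty(B_1)$ equals $1$ near the origin. If $L^*$ is the formal
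adjoint of $L$, then $L^*\varphi_\varepsilon=O(\varepsilon^{-2})$. Because
$A(0)=I$, we also have $(L^*-\Delta)\varphi_\varepsilon=O(\varepsilon^{-1})$.
Both functions are supported in $B_\varepsilon$. Since $Lu=0$ on the support of
$\varphi-\varphi_\varepsilon$,
\begin{align*}
\int uL^*\varphi=\int uL^*\varphi_\varepsilon
&=\int U_0\,\Delta\varphi_\varepsilon
+\int U_0\,(L^*-\Delta)\varphi_\varepsilon
+\int(u-U_0)\,L^*\varphi_\varepsilon\\
&=\varphi(0)+O(\varepsilon\abs{\log\varepsilon}).
\end{align*}
Letting $\varepsilon\to0$ gives $Lu=\delta$ in $B_r$.
\end{proof}

The second theorem needs no further estimate. It is enough to follow the
recursion modulo $\abs{\xi}^2$.

\begin{proof}[Proof of Theorem~\ref{thm:denominators}]
Put $\mu=\lambda-2$ and $j(\ell)=1+\ell+m(\ell)$. We say that $\sigma\in\cS$ has
\emph{level} $j$ if $\abs{\xi}^{s+2j}\sigma$ is a polynomial; it then has every
higher level too. The terms of $L_k$ with $\abs\gamma=k$ are those with
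$\abs\beta=2$, and for them
$\sum a_{\beta\gamma}\xi^{\beta+\gamma}=\alpha_{k+2}(\xi)$. Hence
Lemma~\ref{lem:derivative} shows that
\begin{equation}\label{eq:leading}
\abs{\xi}^{-2}\widehat L_k\big(P\abs{\xi}^{-s-2j}\big)
=P'\abs{\xi}^{-s-2(j+k+1)},\qquad
P'\equiv\alpha_{k+2}\,P\prod_{i=j}^{j+k-1}(s+2i).
\end{equation}
So $\abs{\xi}^{-2}\widehat L_k$ raises the level by at most $k+1$. If $k<\mu$,
then $\alpha_{k+2}\equiv0$ and it raises the level by at most $k$.

We claim that $\sigma_\ell$ has level $j(\ell)$. This is true for $\ell=0$. By
induction, the $k$-th term of \eqref{eq:recursion} has level
\begin{equation}\label{eq:levels}
1+\ell+m(\ell-k)\quad\text{if }k<\mu,\qquad\qquad
2+\ell+m(\ell-k)\quad\text{if }k\ge\mu .
\end{equation}
Both numbers are at most $j(\ell)$, since $m(\ell-k)\le m(\ell)-1$ when
$k\ge\mu$. This proves the claim.

Write $m=m(\ell)$ and $j=j(\ell)$. Then
$\sigma_\ell=\tilde P_\ell\abs{\xi}^{-s-2j}$, and $\tilde P_\ell\in\cP_{\ell+2m}$
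by homogeneity. By Lemma~\ref{lem:derivative},
\begin{equation}\label{eq:tildeq}
w_\ell=\tilde P_\ell(\partial)E_j=\tilde q_\ell\abs{x}^{s+2-n-2m},\qquad
\tilde q_\ell\equiv\kappa_j(s)\,\tilde P_\ell\prod_{i=2-m}^{j}(s+2i-n).
\end{equation}
Comparing with \eqref{eq:w}, we get $q_\ell=\abs{x}^{2\ell-2m}\tilde q_\ell$.
Therefore $u_\ell=\tilde p_\ell/\abs{x}^{2m}$ with
$\tilde p_\ell=\avg{\tilde q_\ell}$.

Now let $\mu<\infty$ and $\ell=m\mu$ with $m\ge1$. The levels in
\eqref{eq:levels} are then smaller than $j$ for every $k\ne\mu$, so only the term
$k=\mu$ contributes to $\tilde P_\ell$ modulo $\abs{\xi}^2$. By
\eqref{eq:leading} and induction on $m$,
\[
\tilde P_{m\mu}\equiv\theta_m(s)\,\alpha_\lambda^m,
\]
where $\theta_m$ is a product of factors $s+2i$ with $i\ge1$. Substituting this
and \eqref{eq:E} into \eqref{eq:tildeq} gives
\[
\tilde q_\ell\equiv g(s)\,\alpha_\lambda^m,\qquad
g(s)=\frac{\theta_m(s)}{\omega}\,
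\frac{\prod_{i=2-m}^{0}(s+2i-n)}{\prod_{i=1}^{j-1}(s+2i)} ,
\]
where an empty product equals $1$. The function $g$ is holomorphic near the disc
$\abs{s}\le\frac12$, and $g(0)\ne0$. Averaging in $s$ preserves the congruence,
so $\tilde p_\ell\equiv g(0)\alpha_\lambda^m$. Finally, $\abs{x}^2$ is
irreducible in $\R[x_1,\dots,x_n]$ and does not divide $\alpha_\lambda$. Hence it
does not divide $\tilde p_\ell$.
\end{proof}

\end{document}
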